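\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{On complex Haar systems on path-connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a path-connected compact Hausdorff space carrying a complex Haar system of dimension at least two embeds in the plane. The same conclusion holds for every compact Hausdorff space which contains a simple triod or a free arc. This extends the theorems of Schoenberg--Yang for polyhedra and of Henderson--Ummel for locally connected spaces.
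\end{abstract}

\maketitle

\section{Introduction}

Haar systems are the finite-dimensional spaces of continuous functions from which best uniform approximation is always unique. They were characterized by Haar \cite{Haar} over $\R$ and by Kolmogorov \cite{Kol} over $\C$. By the theorem of Mairhuber \cite{Mai}, Sieklucki \cite{Sie} and Curtis \cite{Cur}, a compact space with a real Haar system of dimension at least two embeds in the circle. The complex problem goes back to Schoenberg--Yang \cite{SY}, who proved that a finite polyhedron with a complex Haar system embeds in the plane. Confirming a conjecture of Overdeck \cite{Ove}, Henderson--Ummel \cite{HU} extended this in 1973 to locally connected compact spaces. We know of no more general result.

Let $n\geq 2$ and let $X$ be a compact Hausdorff space with at least $n$ points. A \emph{complex Haar system} of dimension $n$ on $X$ is an $n$-dimensional subspace of $C(X,\C)$ whose non-zero elements have at most $n-1$ zeros. We call $X$ \emph{planar} if it embeds in $\C$; in that case the polynomials of degree less than $n$ form such a system. In this note we prove the converse for large classes of spaces which need not be locally connected. A \emph{simple triod} is a union of three arcs which have a common endpoint and are otherwise disjoint. Our first result says that one triod anywhere in $X$ is enough.

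\begin{theorem}\label{triod}
Let $X$ be a compact Hausdorff space which carries a complex Haar system. If $X$ contains a simple triod, then $X$ is planar.
\end{theorem}

A \emph{free arc} is an open subset homeomorphic to $\R$. Our second result is the following.

\begin{theorem}\label{free}
Let $X$ be a compact Hausdorff space which carries a complex Haar system. If $X$ contains a free arc, then $X$ is planar.
\end{theorem}

Together, the two theorems solve the problem for all path-connected spaces.

\begin{corollary}\label{path}
Let $n\geq 2$ and let $X$ be a compact Hausdorff space with at least $n$ points. Assume that $X$ is path-connected or, more generally, has at most countably many path components. Then $X$ carries a complex Haar system of dimension $n$ if and only if $X$ is planar.
\end{corollary}

This cannot be deduced by applying \cite{HU} to subspaces. For example, replace one edge of $K_{3,3}$ by a closed $\sin(1/x)$-curve, attached at its free end and at one end of its limit segment. The result is path-connected and non-planar, but all its locally connected compact subsets are planar.

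Theorem \ref{triod} also solves the problem for all spaces which are not one-dimensional.

\begin{corollary}\label{dim}
Let $X$ be a compact Hausdorff space of covering dimension different from $1$. If $X$ carries a complex Haar system, then $X$ is planar.
\end{corollary}

The proofs have two parts. The first is a planarity criterion for one-dimensional continua which are not locally connected (Proposition \ref{criterion}). It asks for a nowhere vanishing antisymmetric function of two distinct points which locally has the form $\varphi(a)-\varphi(b)$, up to an exponential factor. We prove it by enlarging the space to a Peano continuum, to which a theorem of Skopenkov \cite{Sko} applies. The second part builds such a function from the Haar determinant by placing $n-2$ of its variables near the center of a triod. As in Mairhuber's argument, we move points between the legs. This produces three partially defined logarithms, and their median removes the singularity at the center.

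We do not settle the problem for arbitrary compact spaces. What is left of it is the following.

\begin{question}\label{question}
Let $X$ be a one-dimensional metric continuum without cut points and without simple triods, all of whose path components are meager. If $X$ carries a complex Haar system, must it be planar?
\end{question}

The proofs below show that a positive answer would imply that every compact Hausdorff space with a complex Haar system is planar. We do not know whether the dyadic solenoid carries such a system.

\section{Background}

This section fixes notation, reduces the problem to one-dimensional continua and proves the planarity criterion.

A \emph{continuum} is a compact connected metrizable space, and a \emph{Peano continuum} is a locally connected one. ``Zero-dimensional'' allows the empty set. We write $\C^*=\C\smallsetminus\{0\}$ and $\Log$ for the principal logarithm. A \emph{logarithm} of a map to $\C^*$ is always required to be continuous. If $F_s:Z\to\C^*$, $s\in[0,1]$, is a homotopy, then lifting the paths $s\mapsto F_s(z)/F_0(z)$ gives a logarithm of $F_1/F_0$.

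We use the following classical facts from \cite{HW} and \cite[Ch. V, VIII]{Nad}.
\begin{itemize}
\item[(D1)] A subset of $\C$ has dimension $2$ if and only if it has non-empty interior.
\item[(D2)] In a separable metric space of dimension at most $1$, any two disjoint closed sets are separated by a closed zero-dimensional set, and every continuous map from a closed subset to $\C^*$ extends to the whole space.
\item[(C1)] If $R$ is a proper closed subset of a continuum, then every component of $R$ meets the boundary of $R$.
\item[(C2)] A continuum is a Peano continuum if and only if, for every $\epsilon>0$, it is a finite union of connected sets of diameter less than $\epsilon$.
\item[(C3)] A continuum which is locally connected away from one point is a Peano continuum. Peano continua are arcwise connected.
\end{itemize}

\subsection{Skew maps and Haar systems}
For a space $Y$ put $\widetilde Y=\{(a,b)\in Y\times Y: a\neq b\}$.

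\begin{definition}
A \emph{skew map} on $Y$ is a continuous map $g:\widetilde Y\to\C^*$ with $g(b,a)=-g(a,b)$. A \emph{chart} for $g$ is a compact set $W\subset Y$, together with an embedding $\varphi:W\to\C$ and a continuous symmetric function $h:\widetilde W\to\C$, such that
$$g(a,b)=\big(\varphi(a)-\varphi(b)\big)e^{h(a,b)}\qquad\text{on }\widetilde W.$$
We say that $g$ is \emph{flat} at $c\in Y$ if some neighborhood of $c$ is a chart.
\end{definition}

We rely on the following theorem of Skopenkov.

\begin{theorem}[\cite{Sko}]\label{skop}
A Peano continuum $Y$ is planar if there is a continuous map $\widetilde Y\to S^1$ which is equivariant for the exchange of factors and the antipodal map. In particular, a Peano continuum with a skew map is planar.
\end{theorem}

The same paper shows that this fails for the $3$-adic solenoid, so local connectedness cannot simply be dropped.

Let $f_1,\ldots,f_n$ be a basis of a complex Haar system on $X$. Put $f=(f_1,\ldots,f_n):X\to\C^n$ and $m=n-2$. The Haar condition says that the alternating function
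$$D(x_1,\ldots,x_n)=\det\big(f(x_1),\ldots,f(x_n)\big)$$
does not vanish on $n$-tuples of distinct points. In the next observation we freeze all but two variables and apply the Borsuk--Ulam theorem, as Pozzetti--Tsouvalas do in \cite[proof of Thm.~1.5]{PT}.

\begin{observation}\label{freeze}
Let $S$ be an $m$-tuple of distinct points of $X$. Then $D_S(a,b)=D(a,b,S)$ is a skew map on $X\smallsetminus S$ which is flat at every point. There is a continuous injection $\pi_S:X\smallsetminus S\to S^2$, and every compact subset of $X\smallsetminus S$ is planar.
\end{observation}

\begin{proof}
The alternating form $\det(\cdot,\cdot,f(S))$ descends to the two-dimensional quotient of $\C^n$ by the span of $f(S)$. Hence $D_S(a,b)=u(a)v(b)-u(b)v(a)$ for two continuous functions $u,v$, and $\pi_S=[u:v]$ is a well defined injection of $X\smallsetminus S$ into $\mathbb{P}(\C^2)=S^2$. Given $c\notin S$, we may change $(u,v)$ by an element of $\mathsf{SL}_2(\C)$ so that $v(c)=1$. Then $\varphi=u/v$ and $h(a,b)=\Log v(a)+\Log v(b)$ define a chart around $c$.

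A compact subset of $X\smallsetminus S$ embeds in $S^2$, so it is planar unless it is homeomorphic to $S^2$. In that case $z\mapsto D_S(z,-z)$ would be an odd map $S^2\to\C^*$, which the Borsuk--Ulam theorem forbids.
\end{proof}

\begin{lemma}\label{reduce}
Suppose that a non-planar compact Hausdorff space $X$ carries a complex Haar system of dimension $n$. Then $n\geq3$, and $X$ has finitely many isolated points. Their complement $X'$ is a non-planar one-dimensional continuum without cut points, and it carries a complex Haar system of dimension $n$.
\end{lemma}

\begin{proof}
Clearly $X$ is infinite. By Observation \ref{freeze} we have $m\geq1$, and $X$ is locally metrizable, hence metrizable. The same observation shows that $X$ cannot be split into two clopen sets with at least $m$ points each, since both would be planar. So $X$ has fewer than $m$ isolated points. Their complement $X'$ is clopen and its non-empty clopen subsets are infinite, so $X'$ is connected. It is non-planar, and the Haar system restricts to it. From now on we assume $X=X'$.

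Suppose that $\dim X\geq2$. Since $X$ is locally planar, (D1) gives an open set $O\subset X$ homeomorphic to $\C$. Let $B\subset O$ correspond to the closed unit disc, and choose $S$ in the interior of $B$. The set $X\smallsetminus B$ is connected: in a clopen partition of it, the part which misses the annulus $O\smallsetminus B$ is clopen in $X$. Thus $\pi_S(X\smallsetminus B)$ lies on one side of the Jordan curve $\pi_S(\partial B)$. By the Schoenflies theorem, $\pi_S|_{\partial B}$ extends to a homeomorphism from $B$ onto the closure of the other side. So $X$ embeds in $S^2$. As $S^2$ carries no complex Haar system \cite{SY,HU}, the space $X$ is planar, a contradiction. Hence $\dim X=1$.

Suppose that $X$ has a cut point $o$. Then $X=A\cup B$, where $A$ and $B$ are non-degenerate continua with $A\cap B=\{o\}$. By (C1) there is a non-degenerate proper subcontinuum $K$ of $B$ containing $o$. The set $B\smallsetminus K$ is infinite, so by Observation \ref{freeze} we may regard $A\cup K$ as a subset of $\C$, with $o=0$. Cover each set $K\cap\{2^{-j-1}\leq|z|\leq2^{-j}\}$, $j\in\mathbb{Z}$, by finitely many closed discs centered on that set, each with radius half the distance from its center to $A$. The union of these discs and $\{o\}$ is a continuum which meets $A$ only at $o$ and is locally connected away from $o$. By (C3) it contains an arc starting at $o$. By the Schoenflies theorem, a homeomorphism of $S^2$ fixing $0$ takes this arc to $[-\infty,0]$. Composing with $z\mapsto z^{1/3}$ embeds $A$ in $\{|\arg z|<\pi/3\}\cup\{0\}$, with $o$ at $0$. In the same way $B$ embeds in the opposite sector. So $X$ is planar, a contradiction.
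\end{proof}

The next observation is the point where three legs are needed.

\begin{observation}\label{median}
Let $F_1,F_2,F_3$ be pairwise disjoint closed subsets of a space $Z$, and let $\Phi:Z\to\C^*$ be continuous. Suppose that $\Lambda_i$ is a logarithm of $\Phi$ on $Z\smallsetminus F_i$, and that $\Lambda_j=\Lambda_k$ on $F_i$ whenever $\{i,j,k\}=\{1,2,3\}$. Then $\Phi$ has a logarithm on $Z$.
\end{observation}

\begin{proof}
Outside $F_1\cup F_2\cup F_3$, let $\Lambda$ have real part $\log|\Phi|$ and imaginary part the median of the three numbers $\operatorname{Im}\Lambda_i$. This is a logarithm of $\Phi$ there. The difference $\Lambda_j-\Lambda_k$ is locally constant, so it vanishes on a neighborhood of $F_i$. On this neighborhood $\Lambda=\Lambda_j$ wherever $\Lambda$ is defined. So $\Lambda_j$ extends $\Lambda$ continuously across $F_i$.
\end{proof}

\subsection{A planarity criterion}
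The following proposition replaces Theorem \ref{skop} in the absence of local connectedness.

\begin{proposition}\label{criterion}
Let $X$ be a one-dimensional continuum and let $o\in X$. If $X$ has a skew map $g$ which is flat at every point of $X\smallsetminus\{o\}$, then $X$ is planar.
\end{proposition}

\begin{proof}
We construct a Peano continuum $X^+\supset X$ to which $g$ extends. Embed $X$ in $H_0=\ell^2$. All distances are measured in the Hilbert space $H=H_0\oplus H_1\oplus H_2\oplus\cdots$, where $H_i=\R\times\C$ for $i\geq1$.

A \emph{patch} is a Peano continuum $P\subset H$ which meets $X$, misses $o$, and is such that the boundary of $P\cap X$ in $X$ is zero-dimensional. A \emph{stage} is a union $Y$ of $X$ and finitely many pairwise disjoint patches, lying in finitely many summands of $H$, together with a skew map on $Y$ extending $g$. We denote all the extensions by $g$. The initial stage is $X$.

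\medskip
\noindent\emph{Step 1: attaching patches.} Let $Y$ be a stage. Let $(W,\varphi,h)$ be a chart with $W\subset X$ disjoint from $o$ and from the patches of $Y$. Let $V\subset W$ be open in $X$, let $C\subset V$ be non-empty, compact and zero-dimensional, and let $0<\delta\leq1$. The set $Z=Y\smallsetminus V$ is compact. We claim that one can obtain a new stage $Y\cup E$, where $E$ is a finite union of new patches, such that $E\cap X$ is a neighborhood of $C$ in $X$ contained in $V$. Moreover, each new patch $P$ has diameter at most $\delta$ and contains a point $c_P\in C$ with
\begin{equation}\label{osc}
\Big|\Log\frac{g(p,q)}{g(c_P,q)}\Big|\leq\delta\qquad\text{for all }p\in P,\ q\in Z.
\end{equation}

The compact set $K=\varphi(W)$ is nowhere dense by (D1). For each non-degenerate rational interval $I$, the set of $t\in\R$ with $\{t\}\times I\subset K$ is therefore closed and nowhere dense, and likewise for horizontal segments. By Baire's theorem, for every $\eta>0$ there is a square grid of mesh $\eta$ whose lines meet $K$ in zero-dimensional sets. Let $E_0$ be the union of the closed squares which meet $\varphi(C)$. It is a neighborhood of $\varphi(C)$. Since $C$ is zero-dimensional, the diameters of the components of $E_0$ tend uniformly to $0$ with $\eta$. For small $\eta$ we have $\varphi^{-1}(E_0)\subset V$.

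For a component $Q$ of $E_0$ put $A_Q=\varphi^{-1}(Q)$. By Dugundji's theorem \cite{Dug}, the map $\varphi^{-1}|_{Q\cap K}$ extends to a continuous map $e_Q$ from $Q$ to the convex hull of $A_Q$ in $H_0$. Choose a summand $H_i$ not used by $Y$ and a small $\lambda>0$, and define
$$\psi(z)=e_Q(z)+\lambda\dist(z,Q\cap K)\,(1,z)\in H_0\oplus H_i,\qquad z\in Q.$$
Then $\psi:E_0\to H$ is an embedding and $\psi(Q)\cap Y=A_Q$. The boundary of $A_Q$ in $X$ lies in $\varphi^{-1}(\partial Q)$, which is zero-dimensional. So the sets $P=\psi(Q)$ are patches, disjoint from each other and from the old ones. They have diameter at most $\delta$ if $\eta$ and $\lambda$ are small. Choose $c_P\in P\cap C$, and put $E=\psi(E_0)$ and $W'=W\cup E$. Using $\psi^{-1}$ on $E$, we extend $\varphi$ to an embedding $\varphi:W'\to\C$.

It remains to extend $g$. The compact sets $C$ and $Z$ are disjoint and do not depend on $\eta$. By uniform continuity, for small $\eta$ the functions
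\begin{align*}
u(a,q)&=\Log\frac{g(a,q)}{g(c_P,q)} &&\text{on }(P\cap X)\times Z,\\
v(p,q)&=\Log\frac{\varphi(p)-\varphi(q)}{\varphi(c_P)-\varphi(q)} &&\text{on }P\times(Z\cap W)
\end{align*}
are continuous with $|u|\leq\delta$ and $|v|\leq1$, and $|h(a,q)-h(c_P,q)|\leq1$ on $(P\cap X)\times(Z\cap W)$. On this last set we have
\begin{equation}\label{match}
h(a,q)=h(c_P,q)+u(a,q)-v(a,q),
\end{equation}
because the two sides have the same exponential and differ by less than $2\pi$.

By Tietze's theorem, extend $u$ to $P\times Z$ with $|u|\leq\delta$. For $(p,q)\in P\times Z$ put
$$g(p,q)=-g(q,p)=g(c_P,q)e^{u(p,q)}.$$
The right side of \eqref{match} now extends $h$ to $E\times(Z\cap W)$, and by symmetry to $(Z\cap W)\times E$. Thus $h$ is defined on a closed symmetric subset of $\widetilde{W'}$. Extend it to $\widetilde{W'}$ by Tietze's theorem, symmetrize it, and put
$$g(p,q)=\big(\varphi(p)-\varphi(q)\big)e^{h(p,q)}\qquad\text{on }\widetilde{W'}.$$
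The four closed sets $\widetilde Y$, $\widetilde{W'}$, $E\times Z$ and $Z\times E$ cover the space of pairs of distinct points of $Y\cup E$, and the definitions of $g$ agree on their intersections. So $g$ is a skew map on $Y\cup E$ satisfying \eqref{osc}. This proves the claim.

\medskip
\noindent\emph{Step 2: iteration.} We perform rounds $k=1,2,\ldots$ as follows. Let $Y$ be the current stage. Let $B$ be the union of $\{o\}$ and the boundaries in $X$ of the sets $P\cap X$, where $P$ is a patch of $Y$. It is compact and zero-dimensional.

Every $x\in X$ has arbitrarily small open neighborhoods in $X$ whose boundaries are zero-dimensional and miss $B$. Indeed, given an open set $O\ni x$, choose a clopen subset $B_1$ of $B\cup\{x\}$ with $x\in B_1\subset O$, and separate $B_1$ from $(X\smallsetminus O)\cup(B\smallsetminus B_1)$ by (D2). Cover $X$ by finitely many such open sets of diameter less than $1/k$, and let $\Sigma_k$ be the union of their boundaries.

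Since $\Sigma_k$ misses $B$, the part of $\Sigma_k$ outside the patches of $Y$ is compact. It is zero-dimensional and $g$ is flat at each of its points. So it splits into finitely many non-empty compact sets $C_\alpha$ which have pairwise disjoint neighborhoods $W_\alpha$ in $X$, each a chart of diameter at most $1/k$ missing $o$ and the patches of $Y$. Apply Step 1 successively to the $C_\alpha$, with $V$ the interior of $W_\alpha$ in $X$ and $\delta=1/k$. This completes round $k$.

Let $\Pi_k$ be the union of all patches present after round $k$. Then $\Pi_k\cap X$ is a neighborhood of $\Sigma_k$ in $X$. Put $X^+=X\cup\bigcup_k\Pi_k$. Round $k$ adds finitely many patches, which meet $X$ and have diameter at most $1/k$. Hence $X^+$ is a continuum.

\medskip
\noindent\emph{Step 3: $X^+$ is locally connected.} Let $1/k<\diam X$, so that $\Sigma_k\neq\emptyset$. The closure $R$ of $X\smallsetminus\Pi_k$ misses $\Sigma_k$. So $R\neq X$, and each component of $R$ lies in one member of the cover of round $k$ and has diameter less than $1/k$. The boundary of $R$ in $X$ lies in $\Pi_k$, so by (C1) each component of $R$ meets $\Pi_k$.

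By (C2), $\Pi_k$ is a finite union of connected sets of diameter less than $1/k$. Enlarge each of them first by the components of $R$ which meet it, and then by the patches of later rounds which meet the enlarged set. We obtain finitely many connected sets of diameter at most $5/k$ which cover $X^+$. By (C2), $X^+$ is a Peano continuum.

\medskip
\noindent\emph{Step 4: $g$ is continuous on $\widetilde{X^+}$.} Let $(p_l,q_l)\to(p,q)$ with $p\neq q$. It suffices to find a subsequence along which $g(p_l,q_l)\to g(p,q)$. Number the applications of Step 1 consecutively. Let $\nu(x)$ be the number of the application which adds the point $x$, with $\nu=0$ on $X$.

If $\nu(p_l)$ and $\nu(q_l)$ are bounded, we conclude by continuity on a single stage. Otherwise, by antisymmetry and after passing to a subsequence, we may assume that $\nu(p_l)\geq\nu(q_l)$ and $\nu(p_l)\to\infty$. Then $p_l$ lies in a patch $P_l$ of round $k_l$, with $k_l\to\infty$. In the application of Step 1 which adds $P_l$, the set $V\cup E$ has diameter at most $3/k_l$. So for large $l$ the point $q_l$ lies in the corresponding set $Z$. By \eqref{osc},
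$$g(p_l,q_l)/g(c_{P_l},q_l)\to1,\qquad\text{and}\qquad c_{P_l}\to p.$$
We may therefore replace $p_l$ by $c_{P_l}\in X$. If $\nu(q_l)$ is unbounded, the same argument then replaces $q_l$ by a point of $X$. In either case we are back in the bounded case.

Thus $g$ is a skew map on the Peano continuum $X^+$. By Theorem \ref{skop}, $X^+$ is planar, and so is $X$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{triod}]
Suppose that $X$ is not planar. By Lemma \ref{reduce} we may assume that $m=n-2\geq1$ and that $X$ is a one-dimensional continuum without cut points. Let $o$ be the center of a simple triod in $X$. Parametrize its legs $T_1,T_2,T_3$ by embeddings $\gamma_i:[0,1]\to X$ with $\gamma_i(0)=o$. The space $Y=X\smallsetminus\{o\}$ is connected. We construct a skew map on $X$ which is flat at every point of $Y$. By Proposition \ref{criterion}, this is a contradiction.

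\medskip
\noindent\emph{Step 1: a skew map on $Y$.} Choose a continuous function $\rho:X\to[0,1]$ with $\rho(\gamma_i(t))=t$ and $\rho^{-1}(0)=\{o\}$. To obtain one, take a non-negative Tietze extension, add the distance to the triod and truncate at $1$. For $0<t\leq1$ put
$$S_1(t)=\big(\gamma_1(jt/m)\big)_{j=1}^m,\qquad S_i(t)=\big(\gamma_i((m+1-j)t/m)\big)_{j=1}^m\quad(i\neq1).$$
For $i\neq1$ define $\omega_i:[-1,1]\to T_1\cup T_i$ by $\omega_i(x)=\gamma_1(x)$ and $\omega_i(-x)=\gamma_i(x)$ for $x\geq0$. Then
\begin{equation}\label{train}
s\longmapsto\Big(\omega_i\big((j-s(m+1))t/m\big)\Big)_{j=1}^m,\qquad s\in[0,1],
\end{equation}
is a path from $S_1(t)$ to $S_i(t)$ through $m$-tuples of distinct points of $\{\rho\leq t\}$.

For distinct $a,b\in Y$ define
$$G(a,b)=D\Big(a,b,S_1\big(\tfrac12\min\{\rho(a),\rho(b)\}\big)\Big).$$
The $n$ arguments are distinct, so $G$ is a skew map on $Y$. Let $c\in Y$ and $t_0=\rho(c)/2$. For $a,b$ near $c$, move the parameter of $S_1$ linearly to $t_0$; the tuple never meets $a$ or $b$. So near $c$ the quotient $G/D_{S_1(t_0)}$ is homotopic to $1$ through symmetric maps to $\C^*$, and it has a symmetric logarithm. By Observation \ref{freeze}, $G$ is flat at $c$.

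\medskip
\noindent\emph{Step 2: one logarithm for each leg.} Define $e_i:Y\to\C^*$ by
$$e_i(b)=D\big(o,b,S_i(\rho(b)/2)\big).$$
The inequalities
\begin{equation}\label{near}
\Big|\frac{D\big(a,b,S_i(\rho(b)/2)\big)}{e_i(b)}-1\Big|<1\qquad\text{for all }i
\end{equation}
hold on a neighborhood of $\{o\}\times Y$ in $X\times Y$. Using a partition of unity, choose a continuous function $\epsilon:Y\to(0,\infty)$ with $\epsilon(b)\leq\rho(b)/2$ such that \eqref{near} holds whenever $\rho(a)\leq\epsilon(b)$. Fix $b_0\in Y$ and put $\epsilon_0=\epsilon(b_0)$. Replacing $\epsilon$ by $\min\{\epsilon,\epsilon_0\}$, we may assume that $\epsilon\leq\epsilon_0$. Put
$$N=\{(a,b)\in Y\times Y:\rho(a)\leq\epsilon(b)\}\subset\widetilde Y,\qquad F_i=\{(a,b)\in N:a\in T_i\}.$$
The sets $F_i$ are pairwise disjoint and closed in $N$.

Let $(a,b)\in N\smallsetminus F_i$, so that $G(a,b)=D(a,b,S_1(\rho(a)/2))$. If $i\neq1$, first move $S_1(\rho(a)/2)$ to $S_i(\rho(a)/2)$ along \eqref{train}. This path stays in $\{\rho\leq\rho(a)/2\}$, so it avoids $a$ and $b$. Then follow $S_i(t)$ as $t$ increases from $\rho(a)/2$ to $\rho(b)/2$. This path avoids $a$ because $a\notin T_i$, and it avoids $b$ because it stays in $\{\rho\leq\rho(b)/2\}$. Both paths depend continuously on $(a,b)$. Hence $G(a,b)/D(a,b,S_i(\rho(b)/2))$ has a logarithm on $N\smallsetminus F_i$. Together with \eqref{near}, this gives a continuous function $L_i$ with
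\begin{equation}\label{Li}
G(a,b)=e_i(b)\,e^{L_i(a,b)}\qquad\text{on }N\smallsetminus F_i.
\end{equation}

\medskip
\noindent\emph{Step 3: the median.} If $(a,b)\in N$, then $(a,b_0)\in N$. We claim that
$$\Phi(a,b)=\frac{G(a,b)\,e_1(b_0)}{G(a,b_0)\,e_1(b)}$$
has a logarithm on $N$.

Let $\{i,j,k\}=\{1,2,3\}$ and $b\in Y$. The function $t\mapsto(L_i-L_j)(\gamma_k(t),b)$ is continuous on $(0,\epsilon(b)]$, and by \eqref{Li} its exponential is $e_j(b)/e_i(b)$. So it is a constant, which we call $\ell_{ij}(b)$. Evaluating at $t=\epsilon(b)$ shows that $\ell_{ij}=-\ell_{ji}$ is continuous on $Y$. The sum
$$\kappa=\ell_{12}+\ell_{23}+\ell_{31}$$
has exponential $1$. Since $Y$ is connected, $\kappa$ is constant.

Put $\ell_{11}=0$ and $M_i(a,b)=L_i(a,b)+\ell_{1i}(b)$. Then $M_i$ is a logarithm of $G(a,b)/e_1(b)$ on $N\smallsetminus F_i$, and
$$M_1-M_2=0\ \text{ on }F_3,\qquad M_1-M_3=0\ \text{ on }F_2,\qquad M_2-M_3=\kappa\ \text{ on }F_1.$$
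The functions $\Lambda_i(a,b)=M_i(a,b)-M_i(a,b_0)$ are logarithms of $\Phi$ on $N\smallsetminus F_i$. The constant $\kappa$ cancels, so $\Lambda_j=\Lambda_k$ on $F_i$. By Observation \ref{median}, $\Phi$ has a logarithm $\Lambda$ on $N$.

\medskip
\noindent\emph{Step 4: extension over $o$.} By (D2), the map $a\mapsto G(a,b_0)$ extends from the closed subset $\{0<\rho\leq\epsilon_0\}$ of $Y$ to a continuous map $\alpha:Y\to\C^*$. Put
$$G'(a,b)=\frac{G(a,b)}{\alpha(a)\alpha(b)},\qquad\beta(b)=\frac{e_1(b)}{e_1(b_0)\alpha(b)}.$$
Then $G'$ is a skew map on $Y$. It is flat at every point, because $\alpha$ has local logarithms. On $N$ we have $G'(a,b)=\beta(b)e^{\Lambda(a,b)}$.

Let $\chi:[0,1]\to[0,1]$ be continuous, with $\chi=0$ on $[0,\frac12]$ and $\chi(1)=1$. Define $g$ on $\widehat N=N\cup(\{o\}\times Y)$ by
$$g(o,b)=\beta(b),\qquad g(a,b)=\beta(b)\exp\Big(\chi\big(\rho(a)/\epsilon(b)\big)\Lambda(a,b)\Big)\quad\text{on }N.$$
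This is continuous, since $g(a,b)=\beta(b)$ for $\rho(a)\leq\epsilon(b)/2$. Because $\epsilon\leq\rho/2$, the set $\widehat N$ is closed in $\widetilde X$ and disjoint from its image under the exchange of factors. Define $g$ on this image by antisymmetry, and put $g=G'$ on the rest of $\widetilde X$. The boundary of $\widehat N$ lies in $\{\rho(a)=\epsilon(b)\}$, where $g=G'$. So $g$ is a skew map on $X$.

If $c\in Y$ and $a,b$ are close to $c$, then neither $(a,b)$ nor $(b,a)$ lies in $\widehat N$, so $g(a,b)=G'(a,b)$. Thus $g$ is flat at $c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that $X$ is not planar. By Lemma \ref{reduce} we may again assume that $m\geq1$ and that $X$ is a one-dimensional continuum. Choose a point $o$ of the free arc, and two arcs $T_1,T_2$ which meet only at their common endpoint $o$ and whose union is a neighborhood of $o$.

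Steps 1 and 2 of the previous proof apply unchanged with these two legs. We may take $\epsilon_0$ so small that $\{\rho\leq\epsilon_0\}\subset T_1\cup T_2$. Then $N$ is the disjoint union of the open sets $N\smallsetminus F_1$ and $N\smallsetminus F_2$.

For $b\in Y$ and $t=\rho(b)/2$, consider the path of $(m+1)$-tuples
$$s\longmapsto\big(\omega_2(jt/m-st)\big)_{j=0}^m,\qquad s\in[0,1].$$
It avoids $b$ and joins $(o,S_1(t))$ to a permutation of $(o,S_2(t))$, the permutation being independent of $b$. So $e_1$ is homotopic to $e_2$ or to $-e_2$ as a map $Y\to\C^*$, and $e_2/e_1$ has a logarithm. By \eqref{Li}, $G(a,b)/e_1(b)$ has a logarithm on both parts of $N$, hence on $N$. Therefore $\Phi$ has a logarithm on $N$. Step 4 of the previous proof now gives a skew map on $X$ which is flat away from $o$, and Proposition \ref{criterion} yields a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{path}]
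If $X\subset\C$, the polynomials of degree less than $n$ form a Haar system. Conversely, suppose that $X$ carries a complex Haar system and is not planar. By Lemma \ref{reduce} we may assume that $X$ is a non-degenerate continuum, and by Theorem \ref{triod} it contains no simple triod.

We claim that every path component $P$ with more than one point is a countable union of arcs. If $P$ contains a simple closed curve $J$, then $P=J$, since an arc from a point outside $J$ to $J$ would create a triod. Otherwise, fix $p\in P$. Each $x\in P\smallsetminus\{p\}$ is joined to $p$ by a unique arc $[p,x]$. As there is no triod, two such arcs are either nested or meet only at $p$, and no three of them meet pairwise only at $p$. So these arcs form at most two chains under inclusion.

Let $U$ be the union of one chain, and let $\{x_j\}$ be a countable dense subset of $U\smallsetminus\{p\}$. If some $x\in U$ lies in none of the arcs $[p,x_j]$, then the closed set $[p,x]$ contains every $x_j$, and so $U=[p,x]$. Otherwise $U=\bigcup_j[p,x_j]$. This proves the claim.

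By Theorem \ref{free}, $X$ has no free arc, so every arc in $X$ is nowhere dense. So is every point. Hence every path component of $X$ is meager. By Baire's theorem there are uncountably many of them, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
By Lemma \ref{reduce}, a non-planar space with a complex Haar system is the union of a one-dimensional continuum and finitely many isolated points. It therefore has dimension $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cur} P.~C. Curtis, Jr., \emph{$n$-parameter families and best approximation}, Pacific J. Math. \textbf{9} (1959), 1013--1027.

\bibitem{Dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{Haar} A. Haar, \emph{Die Minkowskische Geometrie und die Ann\"aherung an stetige Funktionen}, Math. Ann. \textbf{78} (1917), 294--311.

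\bibitem{HU} G.~W. Henderson and B.~R. Ummel, \emph{The nonexistence of complex Haar systems on nonplanar locally connected spaces}, Proc. Amer. Math. Soc. \textbf{39} (1973), 640--641.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kol} A.~N. Kolmogorov, \emph{A remark on the polynomials of P.~L. Chebyshev deviating the least from a given function}, Uspekhi Mat. Nauk \textbf{3} (1948), 216--221.

\bibitem{Mai} J.~C. Mairhuber, \emph{On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc. \textbf{7} (1956), 609--615.

\bibitem{Nad} S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Ove} J.~M. Overdeck, \emph{On the nonexistence of complex Haar systems}, Bull. Amer. Math. Soc. \textbf{77} (1971), 737--740.

\bibitem{PT} M.~B. Pozzetti and K. Tsouvalas, \emph{On projective Anosov subgroups of symplectic groups}, arXiv preprint, 2023.

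\bibitem{SY} I.~J. Schoenberg and C.~T. Yang, \emph{On the unicity of solutions of problems of best approximation}, Ann. Mat. Pura Appl. \textbf{54} (1961), 1--12.

\bibitem{Sie} K. Sieklucki, \emph{Topological properties of sets admitting the Tschebycheff systems}, Bull. Acad. Polon. Sci. \textbf{6} (1958), 603--606.

\bibitem{Sko} A. Skopenkov, \emph{On the deleted product criterion for embeddability in $\R^m$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2467--2476.

\end{thebibliography}

\end{document}
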